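\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newcommand\Ex{\mathbb E}
\newcommand\R{\mathbb R}

\numberwithin{equation}{section}

\newtheoremstyle{numberfirst}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{numberfirst}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}

\begin{document}
\title{Non-backtracking random walks, flows and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider a connected graph with bounded vertex degrees, all at least $2$,
in which small cycles are dense. {\sc Ortner and Woess} proved that such
a graph is amenable precisely when its non-backtracking random walk has
spectral radius $1$. We give a short, self-contained proof by means of
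bounded flows. In one direction, a flow yields a function on paths
which has positive drift and changes sign when the path is reversed.
In the other, the Green function of the walk yields a flow whose
divergence is estimated by Jensen's inequality. The proof gives explicit
inequalities and needs no upper bound on the degrees. Density of small
cycles serves only to exclude long chains of vertices of degree $2$.
\end{abstract}
\maketitle

\baselineskip 15pt

\section{Introduction and results}\label{intro}

Throughout, $X$ is a connected, locally finite graph; loops and multiple
edges are allowed. Each edge, including each loop, has two orientations
$e \ne \check e$. The set of oriented edges is $E$, and $e \in E$ leads
from $e^-$ to $e^+$. Our standing assumption is that
$\deg(x) = |\{ e \in E : e^- = x\}|$ is at least $2$ at every vertex.

Write $e \to f$ when $f^- = e^+$ and $f \ne \check e$.
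\emph{Non-backtracking random walk} (NBRW) from $x$ is the random sequence
$e_1, e_2, \dots$ in which $e_1$ is uniform among the edges leaving $x$
and, given $e_1, \dots, e_k$, the edge $e_{k+1}$ is uniform among all $f$
with $e_k \to f$. For $n \ge 1$, let $\Pi_n(x,y)$ be the set of
non-backtracking paths $\gamma = (e_1 \to \dots \to e_n)$ with $e_1^- = x$
and $e_n^+ = y$. The probability of being at $y$ after $n$ steps is
\begin{equation}\label{qn}
q^{(n)}(x,y) = \frac{1}{\deg(x)} \sum_{\gamma \in \Pi_n(x,y)} w(\gamma)\,,
\quad\text{where}\quad
w(\gamma) = \prod_{k=1}^{n-1} \frac{1}{\deg(e_k^+)-1}\,.
\end{equation}
The reversed path $\check\gamma = (\check e_n \to \dots \to \check e_1)$
has the same inner vertices as $\gamma$, so $w(\check\gamma) = w(\gamma)$.

\begin{lem}\label{radius}
The \emph{spectral radius}
$\rho(Q) = \limsup_{n} q^{(n)}(x,y)^{1/n}$
has the same value for all $x, y \in X$.
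\end{lem}

For a finite set $F$ of vertices, $\Vol(F)$ is the sum of their degrees,
and $\Area(F)$ counts the $e \in E$ with $e^- \in F$ and $e^+ \notin F$.
The infimum of $\Area(F)/\Vol(F)$ over all finite, non-empty $F$ is the
\emph{isoperimetric constant} $\iota(X)$, and \emph{amenability} means
$\iota(X) = 0$. \emph{Small cycles are dense} in $X$ if, for some integer
$R$, each ball of radius $R$ (viewed as an induced subgraph) contains a
cycle. Loops and pairs of parallel edges count as cycles.

Our purpose is to give a simple proof of the main result of
{\sc Ortner and Woess} \cite[Thm.~1.7]{OW}.

\begin{thm}\label{amenable}
Let $X$ have bounded degrees and dense small cycles. Then $\rho(Q) = 1$
if and only if $X$ is amenable.
\end{thm}

We obtain it from two inequalities. A \emph{chain} is a finite, connected
set of vertices which all have degree $2$ in $X$. Let $\ell(X)$ be the
supremum of the cardinalities of the chains, with $\ell(X) = 0$ if all
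degrees are at least $3$.

\begin{thm}\label{bounds}
Let $X$ be infinite; its degrees may be unbounded.

\smallskip\noindent
{\rm (a)} For all $x \in X$ and $n \ge 1$,
$$
q^{(n)}(x,x) \le \bigl(1 - \iota(X)^2\bigr)^{n/2}\,.
$$
{\rm (b)} If $\ell(X) < \infty$, then
$$
\iota(X) \ge \frac{1-r}{2\ell(X) + 1 + r}\,, \quad\text{where}\quad
r = \max\{ \rho(Q), 1/2 \}\,.
$$
\end{thm}

In \S\ref{background} we describe the earlier proofs and recall the
relation between flows and isoperimetry. The three statements above are
proved in \S\ref{proofs}, and \S\ref{final} comments on their sharpness.
The only results we use without proof are the Hahn--Banach theorem
and elementary facts on convex functions and power series.

\section{Cogrowth, and flows on graphs}\label{background}

\noindent
{\bf A. The cogrowth criterion.} On a regular graph, $q^{(n)}(x,x)$ is the
proportion of closed paths among the non-backtracking paths of length $n$
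from $x$, that is, the normalized cogrowth sequence. In this form the
amenability criterion is due to {\sc Grigorchuk} \cite{Gri} and
{\sc Cohen} \cite{Coh} for groups, and to {\sc Northshield} \cite{No1} for
regular graphs. For other notions of cogrowth of non-regular graphs,
see \cite{No2}.

The proof of Theorem \ref{amenable} in \cite{OW} treats NBRW as a Markov
chain on $E$, with transition operator $Q_E$. A case analysis shows that
the walk can turn around within a bounded number of steps. This is used
to transfer amenability, by a rough isometry, to a graph with vertex set
$E$, where criteria for uniformly irreducible chains from {\sc Woess}
\cite[\S 10]{Wbook} apply. A further operator argument
\cite[Prop.~1.6(b)]{OW} identifies $\rho(Q)$ with the $\ell^2$-spectral
radius of $Q_E$, which is not self-adjoint.

A more direct, quantitative approach was found by {\sc Anantharaman}
\cite{Ana} for simple graphs with bounded degrees, all at least $3$.
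She decomposes $\ell^2(E)$ in order to compare $\|Q_E^2\|$ with the spectral
gap of simple random walk, and then applies the criterion of
{\sc Dodziuk and Kendall} \cite{DK} for the latter. The conclusion concerns
operator norms, so that the identification of the two spectral radii
is still needed to get from amenability to $\rho(Q) = 1$.

The proof below works with the probabilities \eqref{qn} themselves.
It requires no irreducibility, no rough isometry, no $\ell^2$-theory and no
amenability criterion for another random walk.

\medskip\noindent
{\bf B. Flows.} By a \emph{flow} we mean a function
$\theta: E \to [-1,1]$ with $\theta(\check e) = -\theta(e)$. Its
\emph{divergence} is $\dv\theta(x) = \sum_{e^- = x} \theta(e)$. When we sum
over a finite set $F$, the edges inside $F$ cancel in pairs, whence
\begin{equation}\label{gauss}
\sum_{x \in F} \dv\theta(x) \le \Area(F)\,.
\end{equation}
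The converse is a known form of max-flow min-cut duality; see
{\sc Block and Weinberger} \cite{BW}, {\sc Benjamini, Lyons and Schramm}
\cite{BLS} and {\sc Lyons and Peres} \cite[\S 6.1]{LP}. We include the
standard argument.

\begin{lem}\label{flow}
There is a flow with $\dv\theta(x) = \iota(X)\deg(x)$ for all $x \in X$.
\end{lem}

\begin{proof}
Let $E_0 \subset E$ contain one orientation of each edge. For finitely
supported $g: X \to \R$, define $\nabla g \in \ell^1(E_0)$ by
$\nabla g(e) = g(e^-) - g(e^+)$, and put $F_t = \{ x : |g(x)| > t\}$. Then
$$
\iota(X) \sum_x \deg(x)\,|g(x)| = \int_0^\infty \iota(X)\Vol(F_t)\,dt
\le \int_0^\infty \Area(F_t)\,dt \le \|\nabla g\|_1\,.
$$
Hence $\nabla g \mapsto \iota(X)\sum_x \deg(x)g(x)$ is a well defined linear
functional of norm at most $1$ on a subspace of $\ell^1(E_0)$. By the
Hahn--Banach theorem, it equals $\sum_{e \in E_0}\theta(e)\nabla g(e)$ for
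some $\theta: E_0 \to [-1,1]$. Set $\theta(\check e) = -\theta(e)$, and take
for $g$ the indicator function of $x$.
\end{proof}

Two further ideas in \S\ref{proofs} have known models. Comparing a martingale
along a path with the one along the reversed path is the method of
{\sc T.~Lyons and Zheng} \cite{LZ}, which {\sc Peyre} \cite{Pey} used to
prove the Carne--Varopoulos bound for reversible chains. We combine it
with the exponential estimate of {\sc Hoeffding} \cite{Hoe}; what is
particular to NBRW is the choice \eqref{xi} of the increments.
The flow \eqref{theta} is a bounded substitute for a familiar object,
the logarithmic gradient of a positive superharmonic function.
The symmetry $w(\check\gamma) = w(\gamma)$ is also essential in \cite{OW}.

\section{Proofs}\label{proofs}

\begin{proof}[\bf Proof of Theorem \ref{bounds}\,(a)]
Write $\iota = \iota(X)$. Taking for $F$ two adjacent vertices shows that
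$\iota < 1$. Let $\theta$ be the flow of Lemma \ref{flow}. For a path
$\gamma = (e_1 \to \dots \to e_n)$, put $d_k = \deg(e_k^+)$ and
\begin{equation}\label{xi}
\xi_1 = \theta(e_1)\,, \qquad
\xi_{k+1} = \frac{d_k-1}{d_k}\,\theta(e_{k+1})
          + \frac{1}{d_k}\,\theta(\check e_k) \quad (1 \le k < n)\,.
\end{equation}
These numbers lie in $[-1,1]$. Their sum is
$$
S(\gamma) = \sum_{k=1}^n \theta(e_k)
 - \sum_{k=1}^{n-1} \frac{\theta(e_k) + \theta(e_{k+1})}{d_k}\,,
$$
and this formula shows that $S(\check\gamma) = -S(\gamma)$.

Now let $\gamma$ consist of the first $n$ steps of NBRW from $x$.
Then $\Ex\,\xi_1 = \iota$. The last term in \eqref{xi} makes up for the one
edge which the walk may not take:
$$
\Ex(\xi_{k+1} \mid e_1, \dots, e_k)
= \frac{1}{d_k}\Bigl(\, \sum_{f :\, e_k \to f} \theta(f)
   + \theta(\check e_k) \Bigr)
= \frac{\dv\theta(e_k^+)}{d_k} = \iota\,.
$$
Choose $t$ with $\tanh t = \iota$. By convexity,
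$\exp(-t\xi) \le \cosh t - \xi \sinh t$ for $|\xi| \le 1$. Conditioning
on one step after the other, we get
$$
\Ex \exp(-tS) \le (\cosh t - \iota \sinh t)^n = (1-\iota^2)^{n/2}\,.
$$
On the other hand, reversal is a bijection of $\Pi_n(x,x)$ which preserves
$w$ and changes the sign of $S$. Therefore
\begin{align*}
\Ex \exp(-tS) &\ge \frac{1}{\deg(x)} \sum_{\gamma \in \Pi_n(x,x)}
   w(\gamma) \exp\bigl(-tS(\gamma)\bigr) \\
&= \frac{1}{\deg(x)} \sum_{\gamma \in \Pi_n(x,x)}
   w(\gamma) \cosh\bigl(tS(\gamma)\bigr) \;\ge\; q^{(n)}(x,x)\,. \qedhere
\end{align*}
\end{proof}

\medskip\noindent
{\bf The Green function.} Fix $o \in X$ and $z > 0$. For $f \in E$, let
$h(f) \in [0,\infty]$ be the sum of $w(\gamma)z^{|\gamma|}$ over all
non-backtracking paths $\gamma$ which start at $o$ and have last edge $f$;
here $|\gamma|$ is the number of edges. By \eqref{qn},
\begin{equation}\label{green}
H(x) := \sum_{e^+ = x} h(e) = \deg(o) \sum_{n \ge 1} q^{(n)}(o,x)\,z^n\,.
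\end{equation}
Removing the last edge of each path gives
\begin{equation}\label{recursion}
h(f) = z\,\delta_o(f^-) + \frac{z}{\deg(f^-)-1} \sum_{e :\, e \to f} h(e)\,.
\end{equation}

\begin{proof}[\bf Proof of Lemma \ref{radius}]
Suppose that $H(x) < \infty$, and let $f$ be an edge from $x$ to $y$.
By \eqref{recursion}, $h(f) < \infty$. Also $h(\check f) \le H(x) < \infty$,
so \eqref{recursion}, applied to $\check f$, shows that $h(e) < \infty$ for
all $e \ne f$ with $e^+ = y$. Thus $H(y) < \infty$. Since $X$ is connected
and $z$ is arbitrary, the radius of convergence of the series \eqref{green}
does not depend on $x$. It does not depend on $o$ either, because reversing
paths gives $\deg(o)\,q^{(n)}(o,x) = \deg(x)\,q^{(n)}(x,o)$.
\end{proof}

In an infinite graph $X$, a chain $C$ cannot induce a cycle, since that cycle
would be all of $X$. So $C$ induces a simple path, and
\begin{equation}\label{chain}
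\Area(C) = 2\,, \qquad \Vol(C) = 2|C|\,.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{bounds}\,(b)]
We may assume $r < 1$. Take $1 < z < 1/r$. Then $z < 2$, and $h$ is finite
by Lemma \ref{radius}. Moreover, $h(f) + h(\check f) > 0$ for every $f$.
Indeed, orient $f$ so that $f^-$ is at least as close to $o$ as $f^+$; then
a shortest path from $o$ to $f^-$, followed by $f$, does not backtrack.
We can therefore define a flow by
\begin{equation}\label{theta}
\theta(f) = \frac{h(f) - h(\check f)}{h(f) + h(\check f)}\,.
\end{equation}
We claim that at a vertex $x$ of degree $d$,
\begin{equation}\label{divergence}
\dv\theta(x) \ge d\,\frac{u-1}{u+1}\,, \quad\text{where}\quad
u = \min\{z, d-1\}\,.
\end{equation}
If $H(x) = 0$, then $\theta = 1$ on all edges leaving $x$, and the claim
holds. Otherwise, put $s_f = h(\check f)/H(x)$ for the $d$ edges $f$
leaving $x$. These numbers add up to $1$. With $c = u/(d-1) \in (0,1]$,
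equation \eqref{recursion} gives $h(f) \ge c\,(1-s_f)H(x)$, so that
$$
\theta(f) = 1 - \frac{2h(\check f)}{h(f) + h(\check f)}
\ge 1 - 2\varphi(s_f)\,, \quad\text{where}\quad
\varphi(s) = \frac{s}{c + (1-c)s}\,.
$$
The function $\varphi$ is concave on $[0,1]$. By Jensen's inequality,
$\sum_f \varphi(s_f) \le d\,\varphi(1/d) = d/(u+1)$, which proves
\eqref{divergence}.

Split a finite set $F \subset X$ into the set $F_2$ of its vertices of
degree $2$, where $u = 1$, and the remainder $F_3$, where $u = z$.
By \eqref{gauss} and \eqref{divergence},
$$
\Vol(F_3) \le \frac{z+1}{z-1}\,\Area(F)\,.
$$
The components of $F_2$ are chains with at most $\ell = \ell(X)$ vertices,
and an edge which leaves one of them ends in $F_3$ or outside $F$.
Hence \eqref{chain} yields
$$
\Vol(F_2) \le \ell\,\Area(F_2) \le \ell\,\bigl(\Vol(F_3) + \Area(F)\bigr)\,.
$$
Altogether,
$$
\Vol(F) \le \Bigl( \ell + (\ell+1)\,\frac{z+1}{z-1} \Bigr) \Area(F)
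= \frac{(2\ell+1)z + 1}{z-1}\,\Area(F)\,.
$$
Let $z \to 1/r$ to conclude.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{amenable}]
If $X$ is finite, then $\Area(X) = 0$, so $X$ is amenable. Also
$\rho(Q) = 1$, since the finite sum $\sum_y q^{(n)}(x,y)$ equals $1$ for
all $n$.

Let $X$ be infinite. If $\iota(X) > 0$, then $\rho(Q) < 1$ by Theorem
\ref{bounds}\,(a). For the converse, let $R$ be such that all balls of radius
$R$ contain a cycle. Any $2R+1$ consecutive vertices of a chain would form
a ball of radius $R$ without a cycle. Thus $\ell(X) \le 2R$, and
$\rho(Q) < 1$ implies $\iota(X) > 0$ by Theorem \ref{bounds}\,(b).
\end{proof}

\section{Final remarks}\label{final}

\noindent
{\bf A.} By \eqref{chain}, a graph with $\ell(X) = \infty$ is amenable.
Together with Theorem \ref{bounds}, this gives a criterion for every
connected, locally finite graph with all degrees at least $2$:
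$$
X \text{ is non-amenable} \iff
\rho(Q) < 1 \;\text{ and }\; \ell(X) < \infty\,.
$$
The second condition cannot be omitted, since the two-way infinite path
has $\rho(Q) = 0$. The same condition appears in the work of {\sc Hermon}
\cite{Her} on recurrence of NBRW. For regular graphs of degree at least $3$
it holds trivially, and we recover the cogrowth criterion of
\cite{Gri}, \cite{Coh} and \cite{No1}.

\smallskip\noindent
{\bf B.} Equality occurs in Theorem \ref{bounds}\,(b) for each value of
$\ell(X)$. Insert $\ell$ new vertices into every edge of the $3$-regular
tree. Then $\rho(Q) = 0$, and the bound reads $\iota(X) \ge 1/(4\ell+3)$.
Let $F$ consist of $m$ vertices forming a subtree of the original tree,
together with the new vertices on the $2m+1$ edges incident with them. Then
$$
\frac{\Area(F)}{\Vol(F)} = \frac{m+2}{3m + 2\ell(2m+1)}
\to \frac{1}{4\ell+3} \quad\text{as } m \to \infty\,.
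$$

\smallskip\noindent
{\bf C.} Theorem \ref{bounds}\,(a) gives
$\rho(Q) \le \sqrt{1 - \iota(X)^2}$. Thus the Cheeger inequality for
simple random walk (see \cite[\S 6.2]{LP}) holds for NBRW in exactly the
same form.

\begin{thebibliography}{99}

\bibitem{Ana} Anantharaman, N.: \emph{Some relations between the spectra of
simple and non-backtracking random walks.} arXiv:1703.03852 (2017).

\bibitem{BLS} Benjamini, I., Lyons, R., and Schramm, O.: \emph{Percolation
perturbations in potential theory and random walks.} In: Random Walks and
Discrete Potential Theory, Cambridge Univ. Press, 1999, 56--84.

\bibitem{BW} Block, J., and Weinberger, S.: \emph{Aperiodic tilings, positive
scalar curvature, and amenability of spaces.} J. Amer. Math. Soc. {\bf 5}
(1992), 907--918.

\bibitem{Coh} Cohen, J. M.: \emph{Cogrowth and amenability of discrete
groups.} J. Funct. Anal. {\bf 48} (1982), 301--309.

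\bibitem{DK} Dodziuk, J., and Kendall, W. S.: \emph{Combinatorial Laplacians
and isoperimetric inequality.} In: From Local Times to Global Geometry,
Control and Physics, Pitman Res. Notes Math. Ser. {\bf 150}, 1986, 68--74.

\bibitem{Gri} Grigorchuk, R. I.: \emph{Symmetrical random walks on discrete
groups.} In: Multicomponent Random Systems, Dekker, New York, 1980, 285--325.

\bibitem{Her} Hermon, J.: \emph{Reversibility of the non-backtracking random
walk.} arXiv:1707.01601 (2017).

\bibitem{Hoe} Hoeffding, W.: \emph{Probability inequalities for sums of
bounded random variables.} J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem{LP} Lyons, R., and Peres, Y.: \emph{Probability on Trees and
Networks.} Cambridge Univ. Press, 2016.

\bibitem{LZ} Lyons, T. J., and Zheng, W.: \emph{A crossing estimate for the
canonical process on a Dirichlet space and a tightness result.}
Ast\'erisque {\bf 157--158} (1988), 249--271.

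\bibitem{No1} Northshield, S.: \emph{Cogrowth of regular graphs.}
Proc. Amer. Math. Soc. {\bf 116} (1992), 203--205.

\bibitem{No2} Northshield, S.: \emph{Cogrowth of arbitrary graphs.}
In: Random Walks and Geometry, de Gruyter, Berlin, 2004.

\bibitem{OW} Ortner, R., and Woess, W.: \emph{Non-backtracking random walks
and cogrowth of graphs.} Canad. J. Math. {\bf 59} (2007), 828--844.
Statement numbers refer to arXiv:math/0403414.

\bibitem{Pey} Peyre, R.: \emph{A probabilistic approach to Carne's bound.}
Potential Anal. {\bf 29} (2008), 17--36.

\bibitem{Wbook} Woess, W.: \emph{Random Walks on Infinite Graphs and Groups.}
Cambridge Tracts in Math. {\bf 138}, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
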